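# Exact nonequilibrium critical scaling of work in the two-impurity Kondo model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The work spent in driving a system through a quantum critical point obeys scaling laws. For Kondo critical points, finite-time results have so far come from linear response, scaling arguments and numerics. Here we compute the entire zero-temperature work distribution, nonperturbatively, in the critical theory of the two-impurity Kondo model. If the inter-impurity coupling is a polynomial of degree $p$ in time, at most $p$ Majorana fermions are excited, and the characteristic function of work reduces to a finite determinant. We prove that slow ramps converge to a universal distribution fixed by the order of contact with the critical point. A linear crossing gives the law $4\pi|\mathrm{Ai}'(e^{i\pi/6}y)|^2$. A quadratic approach and return preserves the ground state with probability exactly $4/5$. We also obtain the amplitude of the irreversible work for every power $p$ and, for a linear crossing, all moments of work and the thermal crossover of the mean.

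---

*Introduction.--* The work done on a driven quantum system is a random variable [1], and its statistics is sensitive to quantum criticality [2]. Bayat *et al.* [3] showed that this remains true when only one local coupling is changed. They studied a spin-chain version of the two-impurity Kondo model (TIKM), whose Ruderman-Kittel-Kasuya-Yosida (RKKY) coupling $K$ tunes an impurity quantum phase transition at $K=K_c$ [4]. For infinitesimal sudden quenches they found numerically that the irreversible work and the variance of work scale near $K_c$. The crossover exponent was $\nu=2$, and the peak of the rescaled irreversible work was fitted by $N^{0.4}$ for $N$ sites.

Later studies considered driving in finite time. Ma, Mitchell and Sela [5] obtained the work cumulants at multichannel Kondo critical points in linear response, and Ref. [6] optimized protocols in the same regime. The authors of Ref. [5] stress that this regime shrinks to nothing at zero temperature, and that work statistics beyond it is largely open. The Kibble-Zurek time scale for a strongly driven boundary is known from scaling [7]. Lotem *et al.* [8] recently simulated ramps of $K$ in the two-impurity Anderson model, and found the mean dissipated work to approach the power $2/3$ of the rate. Nonperturbative distributions are available for sudden quenches, as form-factor series [9] or numerically [10], and for a marginal local perturbation [11].

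In this paper we determine the full distribution for ramps of finite amplitude and duration in the slow limit. We first solve all polynomial protocols, including those that cross $K_c$ repeatedly or turn back near it. Power laws then give explicit scaling functions, which we prove to be independent of the remaining shape of the ramp. Finally, we return to the sudden quench of Ref. [3].

The closest earlier calculations come from electron transport. Keeling, Shytov and Levitov [12] showed that a linearly swept level emits a single electron, because one block of its scattering matrix has rank one. Tarasinski *et al.* [13] found single-quasiparticle emission for a linear sweep of two Majorana modes coupled to a metal. The single-fermion property of our linear ramp is a limiting case of their result. We borrow the use of the rank from these works, and our contour integrals are in the spirit of Demkov and Osherov [14]. The solution for nonlinear protocols, the critical work statistics and the proof of universality are, to our knowledge, new.

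*Model.--* Near $K_c$, and at energies well below the Kondo temperature $T_K$, the $K$-dependent sector of the particle-hole symmetric TIKM is the critical Ising model in a boundary field [15–17]. In fermionic form,

$$
H(k)=-\frac i2\int dx\,\psi\,\partial_x\psi+i\sqrt2\,k\,\psi(0)\,a,\qquad k=\frac{K-K_c}{\sqrt{T_K}}. \tag{1}
$$

Here $\psi$ is a chiral Majorana field with $\{\psi(x),\psi(x')\}=\delta(x-x')$, and $a$ is a local Majorana operator with $a^2=1/2$. We set $\hbar$, $k_B$ and the velocity to one. We normalize $T_K$ so that $k^2$ is the equilibrium crossover scale, whose quadratic vanishing expresses $\nu=2$.

We take this established reduction as our starting point, and all results below are exact statements about Eq. (1). They apply to a microscopic TIKM when $k^2$ and the excitation energies are small compared with $T_K$. The same Hamiltonian describes the two-channel Kondo model in a weak impurity field [18].

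*Thermodynamics of the driven TIKM.--* Let $\psi_{\rm in}(t)=\psi(0^-,t)$ and $\psi_{\rm out}(t)=\psi(0^+,t)$, and let $\psi(0)$ be their average. The Heisenberg equations are

$$
\dot a=-k^2a-\sqrt2\,k\,\psi_{\rm in},\qquad \psi_{\rm out}=\psi_{\rm in}+\sqrt2\,k\,a. \tag{2}
$$

As for any wide-band level [19], they can be integrated directly. With $u(t)=\int_0^tk^2\,dt'$, we get $\psi_{\rm out}=S\psi_{\rm in}$, where

$$
S(t,t')=\delta(t-t')-2\theta(t-t')\,k(t)k(t')\,e^{-u(t)+u(t')}. \tag{3}
$$

This real operator is unitary. Indeed, $\psi\mapsto\psi/k$ maps $L^2(dt)$ unitarily onto $L^2(du)$ and turns $S$ into $(\partial_u-1)/(\partial_u+1)$.

Expand each field as $\int d\omega\,e^{-i\omega t}c_\omega/\sqrt{2\pi}$, with $c_{-\omega}=c_\omega^\dagger$. Suppose that $k$ is constant and nonzero both before and after the drive. There are then no bound states, since the homogeneous solution of Eq. (2) decays. The initial ground state is the incoming vacuum, and the final excitation energy is $\int_0^\infty d\omega\,\omega\,c_\omega^\dagger c_\omega$ for the outgoing field.

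We measure the work $W$ from the equilibrium free-energy difference $\Delta F$. Its two-measurement distribution $P(W)$ is then the distribution of outgoing energy, and the irreversible work is $W_{irr}=\langle W\rangle$. We use the same definition for protocols of infinite duration, which Appendix B shows to be limits of finite ones.

Let $\Pi_\pm$ project onto positive and negative frequencies. The outgoing state is a pure Gaussian state with covariance $\Pi=S\Pi_-S^\dagger$. The determinant formula for paired fermions [20], with the vacuum energy subtracted, gives

$$
\langle e^{i\xi W}\rangle^2=\det\!\left[1+(\Pi-\Pi_-)\,\mathrm{sgn}(\omega)\,(e^{i\xi|\omega|}-1)\right]. \tag{4}
$$

The one-body density matrix of the emitted fermions is $\beta\beta^\dagger$, where $\beta=\Pi_+S\Pi_-$.

*Polynomial protocols.--* Let $k(t)$ be any real polynomial of degree $p\ge1$, so that $u$ has degree $n=2p+1$. In the closed upper half of the complex $t$ plane, $u\to+\infty$ along the directions $V_j$ of angle $2\pi j/n$. Likewise, $u\to-\infty$ along the directions $R_j$ of angle $(2j+1)\pi/n$. Here $j=0,\dots,p$, and the real axis runs from $R_p$ to $V_0$.

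Our central result is that, for $\omega,\omega'>0$,

$$
S(\omega,-\omega')=-\sum_{j=1}^{p}\varphi_j(\omega)\,\chi_j(\omega'), \tag{5}
$$

where

$$
\varphi_j(\omega)=\int_{V_j}^{V_{j-1}}\!\frac{dt}{\sqrt\pi}\,k\,e^{i\omega t-u},\qquad
\chi_j(\omega)=\int_{R_p}^{R_{j-1}}\!\frac{dt}{\sqrt\pi}\,k\,e^{i\omega t+u}. \tag{6}
$$

The contours can be placed in $\mathrm{Im}\,t\ge1$, so these functions decay at least exponentially as $\omega\to+\infty$.

To prove Eq. (5), integrate it against smooth test functions of compact support in $\omega>0$ and $\omega'>0$. This replaces $e^{i\omega t}$ and $e^{i\omega't'}$ by entire functions $\eta_1(t)$ and $\eta_2(t')$. Both decay faster than any power in the closed upper half plane. The delta function in Eq. (3) contributes $\int\eta_1\eta_2\,dt=0$. Define the entire functions

$$
Y_j(t)=k(t)\eta_1(t)\,e^{-u(t)}\int_{R_j}^{t}dt'\,k(t')\eta_2(t')\,e^{u(t')}.
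$$

The matrix element we need is $-\pi^{-1}\int_{R_p}^{V_0}Y_p\,dt$.

At large $|t|$, the function $w=u^{1/n}=\text{const}\times t+O(1)$ is an analytic coordinate that is real on the real axis. Let $\Sigma_j$ be the part of the sector $|\arg w-(2j+1)\pi/n|\le\pi/n$ with $\mathrm{Im}\,t\ge0$. A point $t\in\Sigma_j$ can be reached from $R_j$ by following the central ray and then an arc of constant $|w|$. Along this path, $\mathrm{Re}\,u(t')\le\mathrm{Re}\,u(t)$. Hence $Y_j$ decays faster than any power in $\Sigma_j$. By Cauchy's theorem, its integral between any two directions in $\Sigma_j$ vanishes.

Now $\Sigma_p$ contains $R_p$ and $V_p$, while $\Sigma_{j-1}$ contains $V_j$ and $V_{j-1}$. Therefore

$$
\int_{R_p}^{V_0}Y_p\,dt=\sum_{j=1}^p\int_{V_j}^{V_{j-1}}(Y_p-Y_{j-1})\,dt. \tag{7}
$$

In $Y_p-Y_{j-1}$ the inner integral runs from $R_p$ to $R_{j-1}$ and is independent of $t$. Each term thus factorizes, which proves Eq. (5).

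It follows that $\beta$ has rank at most $p$, and that every outgoing mode orthogonal to $\varphi_1,\dots,\varphi_p$ is empty. *A protocol of degree $p$ excites at most $p$ fermions, whatever its coefficients.* Moreover, $\Pi-\Pi_-=[S,\Pi_-]S^\dagger$, and the commutator consists of $\beta$ and its particle-hole image. Equation (4) therefore reduces to a determinant of size at most $2p$, with entries fixed by Eqs. (3) and (6).

*Scaling of the work distribution.--* Consider $K-K_c=rt^p$. The only energy scale is the Kibble-Zurek scale

$$
\epsilon=(r^2/T_K)^{1/(2p+1)},
$$

so that $P(W)=\epsilon^{-1}\mathcal P_p(W/\epsilon)$. We set $\epsilon=1$ and $k=t^p$ in the derivations.

The reflection $t\to-t^*$ maps $R_j$ to $V_{p-j}$ and gives $\chi_j=(-1)^p\sum_{l\le p+1-j}\varphi_l^*$. Let $\Theta_{jl}=1$ for $j+l\le p+1$, and $\Theta_{jl}=0$ otherwise. Then

$$
S(\omega,-\omega')=(-1)^{p+1}\sum_{j,l=1}^p\varphi_j(\omega)\,\Theta_{jl}\,\varphi_l(\omega')^*. \tag{8}
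$$

The overlaps of the modes are computed in Appendix A:

$$
g_{jl}=\int_0^\infty\!\varphi_j^*\varphi_l\,d\omega=\frac4n\sum_{q=1}^p\sin\frac{\pi q}{n}\,\sin\frac{2\pi q(j+l-1)}{n}. \tag{9}
$$

The occupation numbers, which are the nonzero eigenvalues of $\beta\beta^\dagger$, are thus those of the $p\times p$ matrix $(\Theta g)^2$. In a pure Gaussian state, occupations other than 0 and 1 come in equal pairs, and each pair is filled independently with that probability [21]. The probabilities of emitting $0,1,\dots,p$ fermions are therefore algebraic numbers, independent of $r$.

For $p=1$ we have $g=1$, so exactly one fermion is emitted, in the mode $\varphi_1$. This mode is proportional to the derivative of the decaying solution of $A''=-i\omega A$ (Appendix A), which is $A(\omega)=\mathrm{Ai}(e^{-i\pi/6}\omega)$. Put $F=|A|^2$. The differential equation gives $F''=2|A'|^2$. The value $\mathrm{Ai}(0)\mathrm{Ai}'(0)=-1/(2\sqrt3\pi)$ [22] gives $F'(0)=-1/(2\pi)$. The normalized distribution is therefore

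$$
\mathcal P_1(y)=2\pi F''(y)=4\pi\left|\mathrm{Ai}'(e^{i\pi/6}y)\right|^2,\qquad y>0. \tag{10}
$$

It is finite at threshold and has the tail $\sqrt y\,\exp(-2\sqrt2\,y^{3/2}/3)$.

For $p=2$ the coupling touches $K_c$ and turns back. Equation (9) gives

$$
g=\frac1{\sqrt5}\begin{pmatrix}2&-1\\-1&1\end{pmatrix},\qquad(\Theta g)^2=\frac15\,\mathbb 1 .
$$

One pair is emitted with probability $1/5$, and otherwise the system ends in its ground state. The pair is the Slater determinant of $\varphi_1$ and $\varphi_2$. Since $\det g=1/5$,

$$
\mathcal P_2(y)=\frac45\,\delta(y)+\frac12\int_0^y\!d\omega\,\big|\varphi_1(\omega)\varphi_2(y-\omega)-\varphi_2(\omega)\varphi_1(y-\omega)\big|^2. \tag{11}
$$

These laws do not require an exactly polynomial drive. Take any ramp $k(t)=k_0h(t/\tau)$ whose shape $h$ has the following properties:

- It is continuous and piecewise continuously differentiable, with bounded derivative.
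- It is constant for $x\le-1$ and for $x\ge1$.
- It vanishes only at $x=0$, where $h'(x)=p\,x^{p-1}[1+o(1)]$.

With $\epsilon^{2p+1}=k_0^2/\tau^{2p}$, Appendix B proves that *the distribution of $W/\epsilon$ converges in total variation to $\mathcal P_p$ as $k_0^2\tau\to\infty$.* Thus Eq. (10) governs a generic slow crossing. Linear response at zero temperature expands in $k_0^2$ and cannot reach this limit.

*Scaling of the irreversible work.--* The mean work is the time integral of $\dot k\,\langle\partial_kH\rangle$, where $\partial_kH=i[\psi_{\rm in},a]/\sqrt2$. Solving Eq. (2) for $a$ and using $\langle[\psi_{\rm in}(t),\psi_{\rm in}(t')]\rangle=1/[i\pi(t-t')]$, we find

$$
\langle\partial_kH\rangle=-\frac1\pi\int_{-\infty}^{t-1/T_K}dt'\,\frac{k(t')\,e^{-u(t)+u(t')}}{t-t'}.
$$

We have kept a short-time cutoff. If $k(-t)=\pm k(t)$, then $\Delta F=0$. The substitution $(t,t')\to(-t',-t)$ preserves the exponential and the cutoff, and sends $\dot k(t)k(t')$ to $-k(t)\dot k(t')$. Averaging the two forms removes the singularity at $t=t'$, so the cutoff can be dropped:

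$$
W_{irr}=\iint_{t>t'}\frac{dt\,dt'}{2\pi}\,\frac{k(t)\dot k(t')-\dot k(t)k(t')}{t-t'}\,e^{-u(t)+u(t')}. \tag{12}
$$

Take $k=t^p$ for $|t|<\tau$, held constant outside. In the interior, the ratio in Eq. (12) equals $p(tt')^{p-1}$. At the ends, the exponential restricts $t-t'$ to $O(\tau^{-2p})$, while $k\dot k=O(\tau^{2p-1})$. The ends thus contribute $O(1/\tau)$, and we may let $\tau\to\infty$.

Change variables to $u$ and $u'$, and put $\alpha=p/n$. Apart from a common factor $(p/2\pi)\,n^{2\alpha-2}$, the quadrant $t>0>t'$ gives $(-1)^{p-1}\Gamma(\alpha)^2$. Each of the two regions with equal signs gives

$$
\iint_{u>u'>0}(uu')^{\alpha-1}e^{-u+u'}du\,du'=\Gamma(2\alpha)B(\alpha,1-2\alpha)=\frac{\Gamma(\alpha)^2}{2\cos\pi\alpha}.
$$

Since $\cos\pi\alpha=\sin(\pi/2n)$, we obtain

$$
W_{irr}=\frac{p\,\Gamma(p/n)^2}{2\pi\,n^{1+1/n}}\left[\frac1{\sin(\pi/2n)}-(-1)^p\right]\left(\frac{r^2}{T_K}\right)^{1/n},\qquad n=2p+1. \tag{13}
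$$

For $p=1$ this is $2\pi\,\mathrm{Ai}(0)^2\epsilon\simeq0.792\,\epsilon$. It agrees with the mean $2\pi F(0)\,\epsilon$ of Eq. (10), which was derived independently, and supplies the amplitude of the $r^{2/3}$ law observed in Ref. [8]. For $p=2$ it gives $W_{irr}\simeq0.508\,\epsilon$.

*Variance of work.--* For a linear crossing, every moment has a closed form. The Green function of $-\partial_\omega^2-i\omega$ on the real line is

$$
G(\omega,\omega')=2\pi A(\omega_>)A(-\omega_<)^*,
$$

where $\omega_>$ and $\omega_<$ are the larger and smaller arguments. The prefactor is the inverse of the Wronskian $-F'(0)$.

The same Green function is the integral over $s>0$ of the heat kernel for a linear potential [23],

$$
(4\pi s)^{-1/2}\exp\!\left[-\frac{(\omega-\omega')^2}{4s}+\frac{is(\omega+\omega')}2-\frac{s^3}{12}\right],
$$

which solves $\partial_s=\partial_\omega^2+i\omega$ by direct substitution. Comparing the two forms at $\omega=-\omega'=y\ge0$ yields

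$$
F(y)=\frac1{4\pi^{3/2}}\int_0^\infty\frac{ds}{\sqrt s}\,e^{-s^3/12-y^2/s}. \tag{14}
$$

For $m\ge2$, two integrations by parts give $\langle y^m\rangle=2\pi m(m-1)\int_0^\infty y^{m-2}F\,dy$. Integrating Eq. (14) first over $y$ and then over $s$, we find

$$
\langle W^m\rangle=\frac{12^{m/6}}{\sqrt\pi}\,\Gamma\!\Big(\frac{m+1}2\Big)\,\Gamma\!\Big(1+\frac m6\Big)\,\epsilon^m. \tag{15}
$$

The formula also holds for $m=0$ and $m=1$. The variance is $\Delta W^2\simeq0.395\,\epsilon^2$, and

$$
\frac{\Delta W^2}{W_{irr}^2}=\frac{\pi\,\Gamma(4/3)}{2\,\Gamma(7/6)^2}-1\simeq0.630. \tag{16}
$$

This ratio depends on neither the rate nor $T_K$.

*Finite temperature.--* For $k=t$, the Fourier transform of Eq. (2) reads

$$
(-\partial_\omega^2-i\omega)\hat a=i\sqrt2\,\hat\psi_{\rm in}',\qquad\hat\psi_{\rm out}=\hat\psi_{\rm in}-i\sqrt2\,\hat a'.
$$

Solving with $G$ gives the scattering matrix at all frequencies,

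$$
S(\omega,\omega')=-\delta(\omega-\omega')+4\pi A'(\omega_>)A'(-\omega_<)^*.
$$

Let the incoming field have the Fermi distribution $f$ at temperature $T$. By unitarity, the occupation at $\omega$ changes by $\int d\omega'\,|S(\omega,\omega')|^2[f(\omega')-f(\omega)]$, where only the regular part of $S$ enters. This change is odd in $\omega$. Multiplying by $\omega$, integrating over $\omega>0$ and symmetrizing gives

$$
W_{irr}=2\pi^2\iint_{\omega>\omega'}d\omega\,d\omega'\,(\omega-\omega')F''(\omega)F''(-\omega')\,[f(\omega')-f(\omega)].
$$

Write the last factor as $-\int_{\omega'}^{\omega}f'(y)\,dy$, and split $\omega-\omega'=(\omega-y)+(y-\omega')$. The two terms are equal because $f'$ is even, and the frequency integrals are elementary. With $\vartheta=T/\epsilon$,

$$
W_{irr}(T)=-\frac{\pi^2\epsilon}{\vartheta}\int_{-\infty}^\infty dy\,\frac{F(y)F'(-y)}{\cosh^2(y/2\vartheta)}. \tag{17}
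$$

For $T\ll\epsilon$ this reduces to $2\pi F(0)\,\epsilon$. For $T\gg\epsilon$, the Airy asymptotics [22] give $-4\pi^2F(y)F'(-y)\simeq(8|y|)^{-1/2}$. Hence

$$
W_{irr}\simeq\sqrt{\frac\pi2}\,(1-2\sqrt2)\,\zeta(-\tfrac12)\,\frac{r}{\sqrt{TT_K}}\simeq0.476\,\frac r{\sqrt{TT_K}}.
$$

Equation (17) is the scaling function connecting the $r^{2/3}$ and linear regimes seen in Ref. [8].

*Sudden quench at finite size.--* To compare directly with Ref. [3], place $\psi$ on a periodic ring of length $L\propto N$ and quench from $-k$ to $k$. Equation (2), with $\psi_{\rm in}(t)=\psi_{\rm out}(t-L)$, has positive frequencies $\omega_j=2x_j/L$, $j=0,1,\dots$, where

$$
x_j\tan x_j=\mu,\qquad\mu=k^2L/2\propto N(K-K_c)^2.
$$

In each mode, $|\psi|^2=k^2|a|^2/(2\sin^2x_j)$, and the normalization is $|a|^2+L|\psi|^2=1$.

The unitary operator $\sqrt2\,a$ maps $H(k)$ to $H(-k)$. The initial quasiparticle vacuum is therefore $\sqrt2\,a$ acting on the final vacuum. This is a one-fermion state with weight $2|a|^2$ in each mode. (A related reduction to an edge correlator appears in Ref. [24].) Fermion parity is conserved, so the lowest accessible final state is $j=0$. For any quench amplitude,

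$$
P(W)=\sum_{j\ge0}\frac{2\mu}{x_j^2+\mu^2+\mu}\,\delta(W-\omega_j+\omega_0). \tag{18}
$$

The entire distribution thus obeys finite-size scaling with $\nu=2$.

For an infinitesimal quench $\Delta K=2k\sqrt{T_K}$, we have $x_j\to\pi j$. Cutting the sum at $\omega_j\sim T_K$ gives

$$
\frac{W_{irr}}{\Delta K^2}=\frac{\ln(T_KL)+O(1)}{2\pi T_K}.
$$

This matches the logarithmic singularity known for the derivative of the impurity spin correlator [16,25]. Within the critical theory, the power $N^{0.4}$ of Ref. [3] can therefore only be an effective exponent over a finite range of sizes.

*Conclusion.--* We have obtained the zero-temperature work statistics of the critical TIKM for all polynomial protocols, and shown that power laws give the universal limit of slow ramps. At nonzero temperature we computed only the mean work for a linear ramp, and at finite size only the symmetric sudden quench.

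The predictions have no free parameter once the equilibrium crossover scale is known. Since $W_{irr}$ is the area between the driven and equilibrium curves of the two-impurity spin correlator [8], Eqs. (13) and (17) can be tested by measuring that correlator alone.

---

*Appendix A: Overlaps of the emitted modes.--* For $k=t^p$, define

$$
a_j(\omega)=\int_{V_j}^{V_{j-1}}\frac{dt}{\sqrt\pi}\,e^{i\omega t-t^n/n},\qquad D=-i\partial_\omega.
$$

Then $\varphi_j=D^pa_j$, and integration by parts in $t$ gives $D^{2p}a_j=i\omega a_j$. At $\omega=0$ the contour can be taken along two rays through the origin, so

$$
X_j(q)\equiv D^{q-1}a_j(0)=-\frac{2i}{\sqrt\pi}\,\sin\frac{\pi q}n\;e^{i\pi(2j-1)q/n}\,n^{q/n-1}\,\Gamma(q/n).
$$

Integrating $\int_0^\infty a_j^*D^{2p}a_l\,d\omega$ by parts $p$ times yields

$$
i\int_0^\infty\omega\,a_j^*a_l\,d\omega=g_{jl}+i\sum_{q=1}^pX_j(q)^*X_l(n-q). \tag{A1}
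$$

By Euler's reflection formula,

$$
X_j(q)^*X_l(n-q)=-\frac4n\,\sin\frac{\pi q}n\;e^{-2\pi iq(j+l-1)/n}.
$$

The left side of Eq. (A1) is an anti-Hermitian matrix, while $g$ is Hermitian. Taking the Hermitian part gives Eq. (9).

*Appendix B: Universality.--* Let $\Lambda\ge1$ and $\ell(t)=\min(1+|t|,\Lambda)$. The symbols $c$ and $C$ denote positive constants independent of $\Lambda$, $t$ and frequency. Consider continuous protocols $k_\Lambda$ that are constant for $t\le-\Lambda$ and for $t\ge\Lambda$, and satisfy

$$
|k_\Lambda|\le C\ell^p,\qquad|\dot k_\Lambda|\le C\ell^{p-1},\qquad|k_\Lambda|\ge c\,\ell^p\ \text{ for }|t|\ge C.
$$

Assume that, as $\Lambda\to\infty$, $k_\Lambda$ and $\dot k_\Lambda$ converge pointwise to a polynomial of degree $p$ and its derivative.

These conditions hold for any polynomial truncated at a sufficiently large $\Lambda$. They also hold for the ramps $k_0h(t/\tau)$. In units $\epsilon=1$, those read $k_\Lambda=\Lambda^ph(t/\Lambda)$ with $\Lambda=(k_0^2\tau)^{1/n}$. We show that the outgoing state converges to that of the limiting polynomial.

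An incoming wave $e^{-iEt}$ leaves as $s_\Lambda(t,E)\,e^{-iEt}$, where

$$
s_\Lambda=1-2\int_0^\infty d\sigma\,e^{iE\sigma-I}\,k_\Lambda(t)k_\Lambda(t-\sigma),\qquad I=\int_{t-\sigma}^tk_\Lambda^2\,dt'.
$$

On at least half of the interval $[t-\sigma,t]$, we have $|t'|\ge\max(|t|,\sigma)/4$. Hence $I\ge c\,\sigma\ell^{2p}-C$. Also, $|\partial_tI|\le C\sigma(\ell+\sigma)^{2p-1}$. Therefore

$$
|\partial_ts_\Lambda|\le C\int_0^\infty d\sigma\left[(\ell+\sigma)^{2p-1}+\sigma(\ell+\sigma)^{4p-1}\right]e^{-c\sigma\ell^{2p}}\le\frac C\ell.
$$

The derivative vanishes for $t<-\Lambda$. For $t>\Lambda$, only $\sigma>t-\Lambda$ contributes, which gives an extra factor $e^{-c(t-\Lambda)}$. Thus $|\partial_ts_\Lambda|\le C/(1+|t|)$ for all $t$ and $E$. By dominated convergence, $\partial_ts_\Lambda\to\partial_ts$ in $L^2(dt)$ for each $E$, where $s$ belongs to the limiting polynomial.

The kernel $S_\Lambda(\omega,E)$ is the Fourier transform of $s_\Lambda/2\pi$ at frequency $\omega-E$. For $E<0$, Plancherel's theorem gives

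$$
\int_0^\infty d\omega\,|S_\Lambda(\omega,E)-S(\omega,E)|^2\le\frac{\|\partial_t(s_\Lambda-s)\|_2^2}{2\pi E^2}. \tag{B1}
$$

The right side tends to zero for each $E$ and is at most $C/E^2$.

We need a separate bound for $|E|\le1$. Since $\int_0^\infty k_\Lambda(t-\sigma)^2e^{-I}d\sigma=1$,

$$
|s_\Lambda+1|\le2\int_0^\infty\! d\sigma\,\big|e^{iE\sigma}k_\Lambda(t)-k_\Lambda(t-\sigma)\big|\,|k_\Lambda(t-\sigma)|\,e^{-I}\le C\ell^{-2p}.
$$

As $t\to\pm\infty$, $s_\Lambda$ takes the static values $-1-2iE/(k_\Lambda^2-iE)$. Subtract from $s_\Lambda$ the step function that has these two values and jumps at $t=0$. The remainder is uniformly bounded in $L^2(dt)$, by the last estimate and the exponential decay for $t>\Lambda$. The step has height at most $C|E|$, so it contributes at most $C|E|$ to $\int_0^\infty|S_\Lambda|^2d\omega$.

The left side of Eq. (B1) is therefore bounded by $C\min(1,E^{-2})$. Dominated convergence in $E$ shows that $\beta_\Lambda\to\beta$ in Hilbert-Schmidt norm.

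Since $s_\Lambda\to s$ pointwise and boundedly, $S_\Lambda\to S$ weakly. The convergence is then strong, because all these operators are unitary. Consequently, $\Pi_\Lambda-\Pi_-=[S_\Lambda,\Pi_-]S_\Lambda^\dagger$ converges to $\Pi-\Pi_-$ in Hilbert-Schmidt norm.

Finally, let $|\Psi_\Lambda\rangle$ and $|\Psi\rangle$ be the outgoing states. Regard $|\Psi\rangle$ as a quasiparticle vacuum. The mean number of its quasiparticles in $|\Psi_\Lambda\rangle$ is $\mathrm{Tr}[(1-\Pi)\Pi_\Lambda(1-\Pi)]=\frac12\|\Pi_\Lambda-\Pi\|_{\rm HS}^2$. This bounds the probability of finding at least one, so

$$
1-|\langle\Psi|\Psi_\Lambda\rangle|^2\le\tfrac12\|\Pi_\Lambda-\Pi\|_{\rm HS}^2\to0.
$$

The states converge in norm up to a phase. Hence the distributions of work and of fermion number converge in total variation.
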